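\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dD}{\dot{\Delta}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\nm}[1]{\lVert #1\rVert}

\begin{document}
\title[Serrin's condition on one Riesz transform]{Serrin's condition on one Riesz transform for the three-dimensional magnetohydrodynamics system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the three-dimensional magnetohydrodynamics system with any positive viscosity and magnetic diffusivity. We show that a solution cannot blow up if a single Riesz transform of the velocity and magnetic fields satisfies the scaling-invariant Serrin condition, or is small in $L^{\infty}_{t}L^{3}_{x}$. The hypothesis involves no derivative and no Lorentz refinement in time. As a consequence, we obtain scaling-invariant criteria in terms of one directional derivative, also in spaces of negative order, and in terms of two components of the vorticity and of the current density.
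\end{abstract}
\maketitle

\section{Introduction and statement of results}

The incompressible magnetohydrodynamics (MHD) system in $\R^{3}$ reads
\begin{subequations}\label{mhd}
\begin{align}
&\partial_{t}u+(u\cdot\nabla)u-(b\cdot\nabla)b+\nabla\pi=\nu\Delta u,\\
&\partial_{t}b+(u\cdot\nabla)b-(b\cdot\nabla)u=\eta\Delta b,\\
&\nabla\cdot u=\nabla\cdot b=0,\qquad (u,b)(x,0)=(u_{0},b_{0})(x).
\end{align}
\end{subequations}
Here $u$ is the velocity, $b$ the magnetic field and $\pi$ the total pressure. The constants $\nu,\eta>0$ need not be equal, and $b\equiv0$ gives the Navier--Stokes equations (NSE). Divergence-free data in $H^{1}(\R^{3})$ generate a unique strong solution on a maximal interval $[0,T^{\ast})$. It belongs to every $H^{s}$ for $t>0$, its $L^{2}$-norm does not increase, and its $H^{1}$-norm is unbounded if $T^{\ast}<\infty$ (cf. \cite{ST}). Whether $T^{\ast}$ can be finite is not known. One therefore looks for continuation criteria that are invariant under the scaling $(u,b)\mapsto\lambda(u,b)(\lambda x,\lambda^{2}t)$ and involve as little of the solution as possible.

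The basic one is Serrin's condition \cite{S},
\begin{equation}\label{serrin}
u\in L^{r}(0,T^{\ast};L^{p}(\R^{3})),\qquad \frac3p+\frac2r=1,\quad p>3,
\end{equation}
which was extended to \eqref{mhd} in \cite{HX,Z}. For the NSE it is enough to impose \eqref{serrin} on two components of $u$ \cite{BC} (see \cite{JL} for the MHD system). It is also enough that two components of the vorticity lie in $L^{r}_{t}L^{p}_{x}$ with $\frac3p+\frac2r=2$, $\frac32<p<\infty$ \cite{CC}.

Further reductions are of a different nature, because their hypotheses hold trivially for large two-dimensional flows. The authors of \cite{CZ} proved the criterion $u^{3}\in L^{p}_{t}\dot H^{\frac12+\frac2p}_{x}$ for the NSE with $p\in(4,6)$, and it is now known for $2\le p<\infty$ (see \cite{HLLZ}). Yamazaki \cite{Y} extended it to \eqref{mhd} under conditions on the whole of $b$; see also \cite{L,G}. At the level of \eqref{serrin}, one component suffices if the equality is replaced by a strict inequality \cite{CW}, or $L^{r}_{t}$ by the Lorentz space $L^{r,1}_{t}$ \cite{WWZ}. The corresponding result for $u^{3},b^{3}$ and $\nu=\eta$ is in \cite{CQZ}. A parallel line of work, begun in \cite{KZ}, concerns the condition
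\begin{equation}\label{kz}
\partial_{3}u\in L^{r}(0,T^{\ast};L^{p}(\R^{3})),\qquad \frac3p+\frac2r=2.
\end{equation}
For the NSE it is sufficient when $\frac32<p\le6$ \cite{CFZ} and, by a very recent result, when $6<p\le\infty$ \cite{CCZ} (see also \cite{CLQ}).

The proofs in \cite{CZ,KZ,CCZ} use that the two-dimensional NSE produces no enstrophy. This is false for the MHD system, because of the stretching term in the equation for the current density. Accordingly, the criterion on $\partial_{3}u$ in \cite{CaW} requires $\frac3p+\frac2r\le1$, and it is pointed out in \cite{Y} that no analogue of \cite{CC} was known for \eqref{mhd}.

The purpose of this paper is to give a method which needs only the conservation of energy, and which reaches one full derivative below \eqref{kz}. Let $R_{a}$ be the Riesz transform with symbol $-i\xi_{a}/\lvert\xi\rvert$. In all statements, $(u,b)$ is the maximal strong solution with divergence-free data in $H^{1}(\R^{3})$.

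\begin{theorem}\label{t1}
Let $p_{i}\in(3,\infty)$ and $\frac3{p_{i}}+\frac2{r_{i}}=1$, $i=1,2$. If $T^{\ast}<\infty$, then
\begin{equation}\label{main}
\int_{0}^{T^{\ast}}\nm{R_{3}u}_{L^{p_{1}}}^{r_{1}}+\nm{R_{3}b}_{L^{p_{2}}}^{r_{2}}\,dt=\infty .
\end{equation}
Moreover, $\limsup_{t\to T^{\ast}}\nm{R_{3}(u,b)(t)}_{L^{3}}\ge\varepsilon_{0}$, where $\varepsilon_{0}>0$ depends only on $\nu$ and $\eta$.
\end{theorem}

We deduce Theorem \ref{t1} from the following more flexible statement.

\begin{theorem}\label{t2}
Let $p\in(3,\infty)$, $r\triangleq\frac{2p}{p-3}$ and $\tilde r\triangleq\frac{2p}{2p-3}$. There is $\varepsilon=\varepsilon(p,\nu,\eta)>0$ such that, if $T^{\ast}<\infty$, then on no interval $(t_{0},T^{\ast})$ can one write
\begin{equation}\label{dec}
\partial_{3}(u,b)=\dv(F_{0}+F_{1})+F_{2}
\end{equation}
with $\nm{F_{0}}_{L^{\infty}_{t}L^{3}_{x}}\le\varepsilon$, $F_{1}\in L^{r}_{t}L^{p}_{x}$ and $F_{2}\in L^{\tilde r}_{t}L^{p}_{x}$.
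\end{theorem}

\begin{corollary}\label{c1}
If $T^{\ast}<\infty$, then at least one field $v\in\{u,b\}$ satisfies none of the following on $(0,T^{\ast})$:
\begin{enumerate}
\item[(a)] $R_{3}v$ or $(v^{1},v^{2})$ belongs to $L^{r}_{t}L^{p}_{x}$, where $\frac3p+\frac2r=1$, $3<p<\infty$;
\item[(b)] $\partial_{3}v$ or $((\nabla\times v)^{1},(\nabla\times v)^{2})$ belongs to $L^{r}_{t}L^{p}_{x}$, where $\frac3p+\frac2r=2$, $\frac32<p<\infty$;
\item[(c)] $\partial_{3}v\in L^{r}_{t}\dot B^{s}_{p,\infty}$, where $\frac3p+\frac2r=2+s$, $-1<s<0$, $3<p<\infty$.
\end{enumerate}
\end{corollary}

\begin{remark}
\begin{enumerate}
\item The symbol of $R_{3}$ vanishes on the plane $\xi_{3}=0$, so a bound on $R_{3}(u,b)$ allows nearly two-dimensional fields of any size. By the Sobolev embedding, $R_{3}u$ satisfies Serrin's condition whenever \eqref{kz} holds with $\frac32<p<3$. By rotation, $x_{3}$ may be replaced by any direction.
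\item Part (b) gives an analogue of \cite{CC} for the MHD system, in the same range of exponents, in terms of two components of the vorticity and two of the current density.
\item We do not settle whether \eqref{serrin} for $u^{3}$ alone implies regularity, and our results neither contain nor follow from those of \cite{Y,CQZ}. We need a hypothesis on both fields, we exclude $p=\infty$, and at $p=3$ we need smallness.
\item The use of the energy on horizontal planes as a scaling-invariant quantity is taken from \cite{CW,WWZ,CLQ,CCZ}. The new difficulty is that, under \eqref{dec}, a vertical derivative of a quadratic term can only be bounded by spending dissipation. We use a conical weight whose core shrinks at a rate set by the size of the solution. Frequencies below the scale of the core are compared with their values at the final time (Proposition \ref{p2}).
\end{enumerate}
\end{remark}

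Section 2 introduces the weight and Section 3 contains the energy estimate. Section 4 gives a blow-up criterion in terms of weighted norms, and Section 5 completes the proofs. The weight is constructed in the Appendix.

\section{Preliminaries}

Fix $p,r,\tilde r$ as in Theorem \ref{t2}, and let $p'\triangleq\frac p{p-1}$ and $\gamma\triangleq\frac1{2p}$. Note that $2<2p'<3$. Unless indicated otherwise, $c$, $C$ and the constants in $\lesssim$ depend only on $p,\nu,\eta$. We write $\br{x}\triangleq(1+\lvert x\rvert^{2})^{1/2}$, $x_{h}\triangleq(x_{1},x_{2})$, and $(\cdot\mid\cdot)$ for the $L^{2}(\R^{3})$-inner product. With
\begin{equation*}
z\triangleq(u,b),\quad \sigma\triangleq(\sigma_{1},\sigma_{2})\triangleq(u\otimes u-b\otimes b,\ b\otimes u-u\otimes b),\quad \pi=\sum_{a,a'}R_{a}R_{a'}\sigma_{1}^{aa'},
\end{equation*}
the system becomes
\begin{equation}\label{eq}
\partial_{t}z=(\nu\Delta u,\eta\Delta b)-\mathcal N(z),\qquad \mathcal N(z)\triangleq\dv\sigma+(\nabla\pi,0).
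\end{equation}
We have $z\cdot\dv\sigma=\dv J$, where $J\triangleq\frac12\lvert z\rvert^{2}u-(u\cdot b)b$.

Choose a radial $\phi\in C_{c}^{\infty}(\{\frac12<\lvert\xi\rvert<2\})$, $\phi\ge0$, with $\sum_{l\in\Z}\phi(2^{-l}\xi)^{2}=1$ for $\xi\ne0$. Then $\phi=1$ near the unit sphere. Let $\chi$ equal $\phi$ for $\lvert\xi\rvert\le1$ and $1$ for $\lvert\xi\rvert\ge1$, and set
\begin{equation*}
\dD_{l}\triangleq\phi(2^{-l}D),\qquad Q_{l}\triangleq\chi(2^{-l}D),\qquad S_{l}\triangleq Id-Q_{l}^{2}=\sum_{i<l}\dD_{i}^{2}.
\end{equation*}
Thus $Q_{l}^{2}=Q_{l+1}^{2}+\dD_{l}^{2}$ and $Q_{l+1}=Q_{l+1}Q_{l}$. For a Schwartz function $\psi$ we put $\psi_{l}\triangleq2^{3l}\psi(2^{l}\cdot)$. There is one such that $\dD_{l}f=\psi_{l}\ast Q_{l}f$ for all $l$.

\begin{lemma}\label{l1}
There are smooth functions $W>0$, $H$ and a smooth vector field $G$ on $\R^{3}$ with the following properties, where $W_{l}\triangleq2^{l}W(2^{l}\cdot)$:
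\begin{gather}
\nabla W=\partial_{3}G,\qquad W_{0}-W_{1}=\partial_{3}H;\label{w1}\\
\br x^{-5}\lesssim W\lesssim\br x^{-1},\qquad W(x+y)\lesssim\br y^{9}W(x),\qquad W\lesssim W_{1}\lesssim W;\label{w2}\\
\lvert\partial^{\alpha}W\rvert+\lvert\partial^{\alpha}G\rvert\lesssim_{\alpha}W,\quad \lvert\partial^{\alpha}\nabla G\rvert\lesssim_{\alpha}\br x^{-\frac32}W^{\frac12},\quad \lvert\partial^{\alpha}H\rvert\lesssim_{\alpha}\br x^{-4}\label{w3}
\end{gather}
for every multi-index $\alpha$;
\begin{equation}\label{w4}
W_{l}\lesssim2^{-4l}W,\qquad \lvert\psi_{l}\rvert\ast W\lesssim_{\psi}W_{l}
\end{equation}
for $l\le0$ and every Schwartz function $\psi$; and
\begin{equation}\label{w5}
\int(\lvert f\rvert^{2}+\lvert\nabla f\rvert^{2})W\lesssim-\int f\,\Delta f\,W
\end{equation}
for every $f\in H^{2}$ with $\operatorname{supp}\hat f\subset\{\lvert\xi\rvert\ge\frac12\}$.
\end{lemma}

For $n\in\Z^{3}$ let $C_{n}\triangleq n+[-1,1]^{3}$, and for a field $y$ let
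\begin{equation*}
[y]_{n}\triangleq\nm y_{C^{1}(C_{n})},\qquad y^{\sharp}_{n}\triangleq\sum_{n'\in\Z^{3}}\br{n-n'}^{-20}\nm y_{L^{2}(C_{n'})}.
\end{equation*}
By \eqref{w2}, this discrete convolution is bounded on $\ell^{s}$ with each of the weights used below. The operators $Q_{0},Q_{1},Q_{0}R_{a}R_{a'}$ are bounded on $L^{s}$, $1<s<\infty$, and their kernels decay rapidly away from the origin. Hence they are bounded on $L^{s}(W^{\beta}dx)$ for every $\beta\in\R$.

We measure the solution by
\begin{equation*}
h_{l}(z)^{2}\triangleq\int\lvert Q_{l}z\rvert^{2}W_{l},\quad a_{l}(z)^{2}\triangleq\int\lvert\dD_{l}z\rvert^{2}W_{l},\quad h_{l}^{\ast}(z)\triangleq\sup_{x_{0}\in\R^{3}}h_{l}(z(\cdot+x_{0})).
\end{equation*}
If $z^{(k)}\triangleq2^{-k}z(2^{-k}\cdot)$, then $h_{l}(z^{(k)})=h_{l+k}(z)$, and likewise for $a_{l}$ and $h^{\ast}_{l}$. The bound $W_{l}\lesssim\lvert x\rvert^{-1}$ with Hardy's inequality, and the bound $\lvert\psi_{l}\rvert\lesssim4^{l}W_{l}$, give
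\begin{equation}\label{basic}
h_{k}(z)^{2}+\sum_{l<k}a_{l}(z)^{2}\lesssim\nm z_{\dot H^{1/2}}^{2},\qquad \nm{\dD_{l}z}_{L^{\infty}}\lesssim2^{l}h_{l}^{\ast}(z).
\end{equation}

Let $A_{\ast}=A_{\ast}(\nu,\eta)\in(0,1]$ be the constant of Proposition \ref{p4}, whose proof uses only \eqref{basic}. Our estimates at the unit scale concern pairs $z\in\bigcap_{s\ge0}H^{s}$ of divergence-free fields such that, for some $A\ge A_{\ast}$,
\begin{equation}\label{H}
h_{l}^{\ast}(z)\le2^{-\gamma l}A\qquad\text{for all }l\le0 .
\end{equation}
We denote
\begin{equation*}
m_{n}\triangleq\nm z_{L^{2}(C_{n})},\qquad d_{n}\triangleq\nm z_{H^{1}(C_{n})},\qquad X\triangleq A^{2}+\int\lvert\nabla z\rvert^{2}W .
\end{equation*}

\begin{lemma}\label{l2}
Assume \eqref{H}. Let $2p'\le s\le6$, $\theta\triangleq\frac32-\frac3s$ and $\varrho\ge1$. Then
\begin{gather}
\sup_{n}m_{n}+\nm{S_{1}z}_{L^{\infty}}\lesssim A,\qquad \sum_{\lvert n\rvert\le \varrho}m_{n}^{2}\lesssim \varrho^{1+\frac1p}A^{2},\label{e1}\\
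\sum_{n}W(n)m_{n}^{s}\lesssim A^{s},\qquad X\lesssim A^{2}+\int\lvert\nabla Q_{1}z\rvert^{2}W,\label{e2}\\
\nm{W^{\frac12}m}_{\ell^{s}}\lesssim A,\qquad\nm{W^{\frac12}d}_{\ell^{s}}\lesssim X^{\frac12},\qquad \nm{W^{\frac12}z}_{L^{s}}\lesssim X^{\frac\theta2}A^{1-\theta}.\label{e3}
\end{gather}
\end{lemma}

\begin{proof}
Write $z=Q_{0}^{2}z+\sum_{l<0}\dD_{l}^{2}z$. Every translate of the first term has norm $\lesssim A$ in $L^{2}(Wdx)$. For $l\le0$, \eqref{basic} and \eqref{w4} give
\begin{equation*}
2^{-l}\nm{\dD_{l}^{2}z}_{L^{\infty}}+\nm{W^{\frac12}\dD_{l}^{2}z}_{L^{2}}+2^{-l}\nm{W^{\frac12}\nabla\dD_{l}^{2}z}_{L^{2}}\lesssim2^{-\gamma l}A .
\end{equation*}
Summation in $l$ yields the first bound in \eqref{e1} and, as $z=Q_{1}^{2}z+S_{1}z$, the second in \eqref{e2}. Applying the former to $z^{(l)}$, with $2^{-l}$ comparable to $\varrho$ and $A$ replaced by $2^{-\gamma l}A$, gives the rest of \eqref{e1}. By interpolation, the contribution of $\dD_{l}^{2}z$ to $(\sum W(n)m_{n}^{s})^{1/s}$ is $\lesssim2^{l(1-\frac2s-\gamma)}A$. This is summable because $1-\frac2s\ge2\gamma$, and \eqref{e2} follows. The first two bounds in \eqref{e3} follow from \eqref{e2}, $W\lesssim1$ and $\ell^{2}\subset\ell^{s}$. The last follows from them and $\nm z_{L^{s}(C_{n})}\lesssim d_{n}^{\theta}m_{n}^{1-\theta}$.
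\end{proof}

Low frequencies will be compared in the seminorm
\begin{equation*}
\nm y_{\flat}\triangleq\nm{W^{\frac12}(\dD_{0}y)^{\sharp}}_{\ell^{2p'}}+\nm{S_{1}y}_{L^{\infty}} .
\end{equation*}

\begin{lemma}\label{l3}
Assume \eqref{H} and let $y\triangleq(\nu\Delta u,\eta\Delta b)-\mathcal N(z)$. Then $\nm z_{\flat}\lesssim A$ and $\nm y_{\flat}\lesssim A^{2}$.
\end{lemma}

\begin{proof}
The first bound follows from Lemma \ref{l2}. The field $\dD_{0}y$ is a sum of convolutions of $z$ and $\sigma$ with Schwartz functions. Since $m_{n}\lesssim A$ and $A\ge A_{\ast}$, we get $\nm{\dD_{0}y}_{L^{\infty}(C_{n})}\lesssim Az_{n}^{\sharp}\lesssim A^{2}$. With \eqref{e3}, this controls the first part of $\nm y_{\flat}$. By scaling it also gives $\nm{\dD_{l}y}_{L^{\infty}}\lesssim2^{(3-2\gamma)l}A^{2}$ for $l\le0$, which controls the second.
\end{proof}

\section{Three propositions}

For $\delta\in(0,1]$ and $k\in\Z$ we define the energy
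\begin{equation*}
\E_{k}(z)\triangleq2^{\delta k}h_{k}(z)^{2}+\sum_{l<k}2^{\delta l}a_{l}(z)^{2}=(M_{k}z\mid z),
\end{equation*}
where $M_{k}\triangleq2^{\delta k}Q_{k}W_{k}Q_{k}+\sum_{l<k}2^{\delta l}\dD_{l}W_{l}\dD_{l}$. The series converges in the operator norm on $L^{2}$ because $W_{l}\lesssim2^{l}$. We move the weights to the left, use $Q_{k}^{2}=Id-S_{k}$ and $\dD_{l}^{2}=S_{l+1}-S_{l}$, and sum by parts:
\begin{align*}
M_{k}={}&2^{\delta k}\big(W_{k}+[Q_{k},W_{k}]Q_{k}\big)\\
&+\sum_{l<k}2^{\delta l}\big([\dD_{l},W_{l}]\dD_{l}+(W_{l}-W_{l+1})S_{l+1}-(2^{\delta}-1)W_{l+1}S_{l+1}\big).
\end{align*}
After rescaling, we find
\begin{gather}
(M_{k}z\mid\mathcal N(z))=2^{\delta k}4^{k}I(z^{(k)})+\sum_{l<k}2^{\delta l}4^{l}\big(II(z^{(l)})-(2^{\delta}-1)III(z^{(l)})\big),\label{id1}\\
\E_{k+1}(z)-\E_{k}(z)=2^{\delta k}\big((2^{\delta}-1)h_{k+1}(z)^{2}+IV(z^{(k)})\big),\label{id2}
\end{gather}
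where
\begin{align*}
I(z)&\triangleq(Wz\mid\dv\sigma)+(WQ_{0}u\mid\nabla Q_{0}\pi)+([Q_{0},W]Q_{0}z\mid\dv\sigma)\triangleq I_{1}+I_{2}+I_{3},\\
II(z)&\triangleq([\dD_{0},W]\dD_{0}z+(W_{0}-W_{1})S_{1}z\mid\dv\sigma)+(W\dD_{0}u\mid\nabla\dD_{0}\pi),\\
III(z)&\triangleq(W_{1}S_{1}z\mid\dv\sigma),\\
IV(z)&\triangleq h_{1}(z)^{2}+a_{0}(z)^{2}-h_{0}(z)^{2}.
\end{align*}

In the first two propositions time is fixed. We assume \eqref{H} and $\partial_{3}z=\dv F+F_{2}$ with $F=F_{0}+F_{1}$, and we denote
\begin{gather*}
f\triangleq\nm{F_{0}}_{L^{3}}+\nm{F_{1}}_{L^{p}},\qquad g\triangleq\nm{F_{2}}_{L^{p}},\\
\Theta\triangleq\nm{F_{0}}_{L^{3}}X+\nm{F_{1}}_{L^{p}}X^{1-\frac1r}A^{\frac2r}+gX^{1-\frac1{\tilde r}}A^{\frac2{\tilde r}}.
\end{gather*}
Since $A^{2}\le X$ and $r>2$,
\begin{equation}\label{th}
(f+g)A^{2}\le fX^{\frac12}A+gA^{2}\le\Theta .
\end{equation}
The sequences $f_{n}\triangleq\nm F_{L^{2}(C_{n})}$ and $g_{n}\triangleq\nm{F_{2}}_{L^{2}(C_{n})}$ have $\ell^{p}$-norms $\lesssim f$ and $\lesssim g$. Thus \eqref{e3} and H\"older's inequality give, for any $c_{n}\ge0$,
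\begin{equation}\label{hol}
\sum_{n}c_{n}f_{n}d_{n}\lesssim fX^{\frac12}\nm{W^{-\frac12}c}_{\ell^{2p'}},\qquad \sum_{n}c_{n}g_{n}m_{n}\lesssim gA\nm{W^{-\frac12}c}_{\ell^{2p'}} .
\end{equation}
Next, let $\Phi$ be a tensor field, and localize it by a partition of unity subordinate to the cubes $C_{n}$. On each cube we may either move $\partial_{3}$ off $\sigma$, or insert $\partial_{3}z=\dv F+F_{2}$ and move the divergence off $F$. Therefore
\begin{equation}\label{min}
\lvert(\partial_{3}\sigma\mid\Phi)\rvert\lesssim\sum_{n}[\Phi]_{n}\big(g_{n}m_{n}+\min\{m_{n}^{2},f_{n}d_{n}\}\big).
\end{equation}
Finally, for a Schwartz function $\psi$ let $\Gamma_{\psi}$ be the operator with kernel
\begin{equation*}
-\psi(x-y)\int_{0}^{1}(x-y)\cdot G(x-s(x-y))\,ds .
\end{equation*}
All derivatives of this kernel are $O(W(x)\br{x-y}^{-20})$. By \eqref{w1},
\begin{equation}\label{comm}
[\psi\ast,W]=[\partial_{3},\Gamma_{\psi}].
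\end{equation}

\begin{proposition}\label{p1}
We have $\lvert I(z)\rvert\lesssim\Theta$, $\lvert III(z)\rvert\lesssim A^{3}$ and $\lvert IV(z)\rvert\lesssim\Theta/A$.
\end{proposition}

\begin{proof}
By \eqref{w1}, $I_{1}=\int W\dv J=\int G\cdot\partial_{3}J$. Hence by \eqref{w3},
\begin{equation}\label{I1}
\lvert I_{1}\rvert\lesssim\int W\big(\lvert F\rvert(\lvert z\rvert\lvert\nabla z\rvert+\lvert z\rvert^{2})+\lvert F_{2}\rvert\lvert z\rvert^{2}\big)\lesssim\Theta .
\end{equation}
Here we used H\"older's inequality and \eqref{e3}, with $s=6$ and $3$ for $F_{0}$, with $s=\frac{2p}{p-2}$ and $2p'$ for $F_{1}$, and with $s=2p'$ for $F_{2}$.

Since $\nabla\cdot u=0$, \eqref{w1} also gives
\begin{equation*}
I_{2}=\int Q_{0}\pi\,G\cdot Q_{0}\partial_{3}u+(\partial_{3}\sigma_{1}\mid Z),\qquad Z^{aa'}\triangleq Q_{0}R_{a}R_{a'}(G\cdot Q_{0}u).
\end{equation*}
The first term is bounded by
\begin{equation*}
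C\int W\big(\lvert Q_{0}F\rvert(\lvert\nabla Q_{0}\pi\rvert+\lvert Q_{0}\pi\rvert)+\lvert Q_{0}F_{2}\rvert\lvert Q_{0}\pi\rvert\big).
\end{equation*}
By the weighted bounds for $Q_{0}R_{a}R_{a'}$, this is $\lesssim\Theta$ as in \eqref{I1}. The same bounds give $\nm{W^{-\frac12}Z}_{L^{s}}\lesssim\nm{W^{\frac12}z}_{L^{s}}$ and, as $h_{0}(z)\le A$, $\nm{W^{-\frac12}\nabla Z}_{L^{2}}\lesssim X^{\frac12}$. Thus by \eqref{e3},
\begin{equation*}
\lvert(\partial_{3}\sigma_{1}\mid Z)\rvert\lesssim\int\lvert F\rvert(\lvert\nabla z\rvert\lvert Z\rvert+\lvert z\rvert\lvert\nabla Z\rvert)+\lvert F_{2}\rvert\lvert z\rvert\lvert Z\rvert\lesssim\Theta .
\end{equation*}

For $I_{3}$, let $\hat\psi=\chi-1$ and $\mathcal Ty\triangleq-\nabla\Gamma_{\psi}Q_{0}y$. By \eqref{comm}, $I_{3}$ equals
\begin{equation}\label{T}
(\sigma\mid[\partial_{3},\mathcal T]z)=-(\partial_{3}\sigma\mid\mathcal Tz)-(\sigma\mid\mathcal T\partial_{3}z).
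\end{equation}
We have $[\mathcal Tz]_{n}\lesssim W(n)z_{n}^{\sharp}$, so the first term on the right is $\lesssim\Theta$ by \eqref{e3} and \eqref{th}--\eqref{min}. Moving the divergence onto the kernel, we see that
\begin{equation}\label{TF}
[\mathcal T\partial_{3}z]_{n}\lesssim(W(n)+\br n^{-4})\big(F^{\sharp}_{n}+(F_{2})_{n}^{\sharp}\big).
\end{equation}
By H\"older's inequality, \eqref{e1} and \eqref{e3}, this implies
\begin{equation}\label{TF2}
\lvert(\sigma\mid\mathcal T\partial_{3}z)\rvert\lesssim\sum_{n}m_{n}^{2}[\mathcal T\partial_{3}z]_{n}\lesssim(f+g)A^{2}.
\end{equation}
This proves the bound on $I$. Also, $\lvert III\rvert\lesssim\sum_{n}W(n)m_{n}^{2}z_{n}^{\sharp}\lesssim A^{3}$ by \eqref{e2} with $s=3$.

We turn to $IV$. If $\lvert U\rvert+\lvert\nabla U\rvert\lesssim\br x^{-\frac32}W^{\frac12}$, then for all $y,y'\in\R^{3}$,
\begin{equation}\label{U}
\Big\lvert\int\partial_{3}U(x)\,z(x+y)\cdot z(x+y')\,dx\Big\rvert\lesssim\br y^{5}\br{y'}^{5}(fX^{\frac12}+gA).
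\end{equation}
To see this, move $\partial_{3}$ onto $z$ and the divergence off $F$. Then argue as in \eqref{hol}, using \eqref{w2} and $\br n^{-\frac32}\in\ell^{2p'}$. Now, since $Q_{1}^{2}+\dD_{0}^{2}-Q_{0}^{2}=0$,
\begin{equation*}
IV=-\int\partial_{3}H\,\lvert Q_{1}z\rvert^{2}+B(Q_{1})+B(\dD_{0})-B(Q_{0}),\qquad B(P)\triangleq-\tfrac12([P,[P,W]]z\mid z).
\end{equation*}
The first term is controlled by \eqref{U} with $U=H$, because $Q_{1}$ is the convolution with a rapidly decaying measure. Each of the three operators $P$ differs by a multiple of the identity from the convolution with an even Schwartz function $\psi$. So $B(P)$ has the kernel
\begin{equation*}
\int\psi(x-v)\psi(x'-v)\big(W(v)-\tfrac12W(x)-\tfrac12W(x')\big)dv .
\end{equation*}
We symmetrize under $v\mapsto x+x'-v$ and put $x=v+y$, $x'=v+y'$. The bracket is then replaced by
\begin{multline*}
\tfrac12\big(W(v)+W(v+y+y')-W(v+y)-W(v+y')\big)\\
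=\tfrac12\int_{0}^{1}\!\!\int_{0}^{1}\partial_{3}(y\cdot\nabla)(y'\cdot G)(v+sy+s'y')\,ds\,ds' .
\end{multline*}
By \eqref{w3}, we may apply \eqref{U} to the components of $\nabla G$ and integrate in $y,y'$. We conclude that $\lvert IV\rvert\lesssim fX^{\frac12}+gA\le\Theta/A$.
\end{proof}

The argument used for $I_{3}$ would also give $\lvert II\rvert\lesssim\Theta$, but that bound cannot be summed over the low frequencies in \eqref{id1}. We need the following refinement.

\begin{proposition}\label{p2}
For every $\bar z\in L^{2}(\R^{3};\R^{6})$,
\begin{equation*}
\lvert II(z)\rvert\lesssim(f+g)A^{2}+fX^{\frac12}\nm{z-\bar z}_{\flat}+(fX^{\frac12})^{\frac12}A\sum_{i\le0}2^{i}a_{i}(\bar z).
\end{equation*}
\end{proposition}

\begin{proof}
Let $\hat\psi=\phi$. For a pair $y=(y_{1},y_{2})$ of vector fields, set
\begin{equation*}
\mathcal Ty\triangleq-\nabla(\Gamma_{\psi}\dD_{0}y+HS_{1}y)-\big((\dD_{0}R_{a}R_{a'}(G\cdot\dD_{0}y_{1}))_{a,a'},\,0\big).
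\end{equation*}
By \eqref{w1} and \eqref{comm}, $II$ is given by \eqref{T} with this $\mathcal T$. By \eqref{w2}, \eqref{w3} and the compact spectrum of $S_{1}y$,
\begin{equation}\label{Tb}
[\mathcal Ty]_{n}\lesssim W(n)(\dD_{0}y)_{n}^{\sharp}+\br n^{-4}(S_{1}y)_{n}^{\sharp}.
\end{equation}
In particular, \eqref{TF} and \eqref{TF2} hold again. Since $\br n^{-4}W(n)^{-\frac12}\lesssim\br n^{-\frac32}\in\ell^{2p'}$, we also have $\nm{W^{-\frac12}[\mathcal Ty]}_{\ell^{2p'}}\lesssim\nm y_{\flat}$. By \eqref{min},
\begin{equation*}
\lvert(\partial_{3}\sigma\mid\mathcal Tz)\rvert\lesssim\sum_{n}[\mathcal Tz]_{n}g_{n}m_{n}+\sum_{n}[\mathcal T(z-\bar z)]_{n}f_{n}d_{n}+\sum_{n}[\mathcal T\bar z]_{n}m_{n}(f_{n}d_{n})^{\frac12}.
\end{equation*}
By \eqref{hol} and Lemma \ref{l3}, the first two sums are $\lesssim gA^{2}+fX^{\frac12}\nm{z-\bar z}_{\flat}$.

Both $W(n)^{\frac14}$ and $\br n^{-\frac32}W(n)^{-\frac14}$ are $\lesssim\br n^{-\frac14}$. Hence by \eqref{Tb}, the third sum is at most a constant times
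\begin{equation*}
\sum_{n}f_{n}^{\frac12}\,\big(W(n)^{\frac12}d_{n}\big)^{\frac12}\,\big(\br n^{-\frac14}m_{n}\big)\,\big(W(n)^{\frac12}(\dD_{0}\bar z)^{\sharp}_{n}+\br n^{-\frac52}(S_{1}\bar z)_{n}^{\sharp}\big).
\end{equation*}
We apply H\"older's inequality with the exponents $2p$, $4p'$, $4p'$, $2$. The first two factors contribute $(fX^{\frac12})^{\frac12}$. The third contributes $A$, because \eqref{e1} and $p'>1+\frac1p$ give
\begin{equation*}
\sum_{n}\br n^{-p'}m_{n}^{4p'}\lesssim A^{4p'-2}\sum_{n}\br n^{-p'}m_{n}^{2}\lesssim A^{4p'}.
\end{equation*}
For $i\le0$ we have $\lvert\psi_{i}\rvert\ast\br\cdot^{-5}\lesssim2^{3i}\br{2^{i}\cdot}^{-5}\lesssim4^{i}W_{i}$, and so $\nm{\br x^{-\frac52}\dD_{i}^{2}\bar z}_{L^{2}}\lesssim2^{i}a_{i}(\bar z)$. Therefore the fourth factor contributes $\sum_{i\le0}2^{i}a_{i}(\bar z)$.
\end{proof}

\begin{proposition}\label{p3}
There are $K\ge1$ and $c_{1},C_{1},\varepsilon>0$, depending only on $p,\nu,\eta$, with the following property. Let $0<t_{0}<T<T^{\ast}$, and suppose that \eqref{dec} holds on $(t_{0},T)$ with
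\begin{equation}\label{small}
\nm{F_{0}}_{L^{\infty}(t_{0},T;L^{3})}\le\varepsilon,\qquad\int_{t_{0}}^{T}\lambda\,dt\le\varepsilon,\qquad\lambda\triangleq\nm{F_{1}}_{L^{p}}^{r}+\nm{F_{2}}_{L^{p}}^{\tilde r}.
\end{equation}
Let $A\ge A_{\ast}$, $\delta\triangleq c_{1}/(KA)$ and $N\in\Z$. Let $k_{0}$ be the largest integer such that $k_{0}\le N$ and $4^{-k_{0}}\ge KA(T-t_{0})$. If
\begin{equation}\label{boot}
h_{l}^{\ast}(z(t))\le2^{\gamma(k_{0}-l)_{+}}A\qquad\text{for all }l\in\Z,\ t\in[t_{0},T],
\end{equation}
then
\begin{equation}\label{gain}
h_{N}^{\ast}(z(T))^{2}\le C_{1}2^{-\delta(N-k_{0})}\nm{z(t_{0})}_{\dot H^{1/2}}^{2}+\tfrac18A^{2}.
\end{equation}
\end{proposition}

\begin{proof}
The hypotheses are invariant under translations, so it suffices to bound $h_{N}(z(T))$. In this proof $c$ and $C$ do not depend on $K$. Let $\tau_{k}\triangleq T-4^{-k}/(KA)$. Then $[t_{0},T]$ is covered by the intervals $\mathcal I_{k}\triangleq[\tau_{k},\tau_{k+1}]$, $k_{0}\le k<N$, and $\mathcal I_{N}\triangleq[\tau_{N},T]$, and we have $t_{0}\in\mathcal I_{k_{0}}$. Define a Lipschitz function on $[t_{0},T]$ by
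\begin{equation*}
\E(t)\triangleq(1-\vartheta_{k}(t))\E_{k}(z(t))+\vartheta_{k}(t)\E_{k+1}(z(t)),\qquad t\in\mathcal I_{k}.
\end{equation*}
Here $\vartheta_{N}\equiv0$, while for $k<N$ the function $\vartheta_{k}$ increases linearly from $0$ to $1$ on $\mathcal I_{k}$. Thus $0\le\vartheta_{k}'\le\frac434^{k}KA$.

Fix $k$ and $t\in\mathcal I_{k}\cap[t_{0},T]$. By \eqref{boot}, $z^{(k)}$ and $z^{(k+1)}$ satisfy \eqref{H}. From now on $X,f,g,\Theta$ refer to $z^{(k)}(t)$ and to the rescaled fields $2^{-k}F_{0}(2^{-k}\cdot)$, $2^{-k}F_{1}(2^{-k}\cdot)$ and $4^{-k}F_{2}(2^{-k}\cdot)$. We set
\begin{equation*}
\mathcal D\triangleq\int(\lvert Q_{1}z^{(k)}\rvert^{2}+\lvert\nabla Q_{1}z^{(k)}\rvert^{2})W,\qquad\alpha_{l}\triangleq\sum_{i\le l}2^{i-l}a_{i}(z(T)).
\end{equation*}

Firstly, by \eqref{w5} the diffusion decreases every term of $\E_{k}$ and $\E_{k+1}$. Keeping only the top terms, we see that it contributes at most $-c2^{\delta k}4^{k}\mathcal D$ to $\E'$. Moreover, $h_{k+1}(z)^{2}\lesssim\mathcal D$, and $X\lesssim A^{2}+\mathcal D$ by \eqref{e2}. Proposition \ref{p1} and $W_{1}\lesssim W$ give
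\begin{equation}\label{top}
\lvert I(z^{(k)})\rvert+\lvert I(z^{(k+1)})\rvert+A\lvert IV(z^{(k)})\rvert\lesssim\Theta .
\end{equation}

Secondly, let $l\le k$ and $\mu\triangleq2^{k-l}$. The field $z^{(l)}$ satisfies \eqref{H} throughout $[t,T]$, with $\mu^{\gamma}A$ in place of $A$. Its quantities $f,g,X$ are bounded by $\mu^{1-\frac3p}f$, $\mu^{2-\frac3p}g$ and $C\mu^{6}X$ respectively, the last by \eqref{w4}. By \eqref{eq} and Lemma \ref{l3},
\begin{equation*}
\nm{z^{(l)}(t)-z^{(l)}(T)}_{\flat}\lesssim4^{l}(T-t)\mu^{2\gamma}A^{2}\le\mu^{-2+\frac1p}A .
\end{equation*}
We apply Proposition \ref{p2} with $\bar z=z^{(l)}(T)$, and then \eqref{th} and Young's inequality:
\begin{equation}\label{low}
\begin{split}
\mu^{-2}\lvert II(z^{(l)})\rvert&\lesssim\mu^{-\frac2p}\big((f+g)A^{2}+fX^{\frac12}A\big)+\mu^{-\frac1p}(fX^{\frac12})^{\frac12}A\alpha_{l}\\
&\lesssim\mu^{-\frac1p}(\Theta+A\alpha_{l}^{2}).
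\end{split}
\end{equation}
Also $\mu^{-2}\lvert III(z^{(l)})\rvert\lesssim\mu^{-1}A^{3}$ by Proposition \ref{p1}.

We insert these bounds in \eqref{id1} and \eqref{id2}. For $\delta\le1$ we obtain
\begin{equation*}
4^{-k}\E'\le2^{\delta k}\big((-c+CKA\delta)\mathcal D+CK\Theta+C\delta A^{3}\big)+CA\beta_{k},
\end{equation*}
where
\begin{equation*}
\beta_{k}\triangleq\sum_{l\le k,\ l<N}2^{-\frac{k-l}p}2^{\delta l}\alpha_{l}^{2}.
\end{equation*}
Fix $c_{1}\le A_{\ast}$, which ensures $\delta\le1$, so small that $CKA\delta=Cc_{1}\le c/2$. If $\varepsilon\le K^{-2}$, then Young's inequality and the scaling of $\lambda$ give
\begin{equation*}
K\Theta\le2K^{-1}X+C_{K}4^{-k}\lambda A^{2}.
\end{equation*}
For large $K$ the part of $X$ involving $\mathcal D$ is absorbed, and so
\begin{equation}\label{ode}
\E'\le2^{\delta k}A^{2}\big(C4^{k}K^{-1}+C_{K}\lambda\big)+C4^{k}A\beta_{k}\qquad\text{a.e. on }\mathcal I_{k}\cap[t_{0},T].
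\end{equation}

We now integrate \eqref{ode}. We have $\lvert\mathcal I_{k}\rvert\le4^{-k}/(KA)$ and $\sum_{k\le N}2^{\delta k}\lesssim2^{\delta N}KA$. By Young's inequality for convolution and $\delta\le1$,
\begin{equation*}
\sum_{k\le N}\beta_{k}\lesssim\sum_{l<N}2^{\delta l}\alpha_{l}^{2}\lesssim\sum_{l<N}2^{\delta l}a_{l}(z(T))^{2}\le\E(T).
\end{equation*}
Finally, $\E(t_{0})\lesssim2^{\delta k_{0}}\nm{z(t_{0})}_{\dot H^{1/2}}^{2}$ by \eqref{basic}. Therefore
\begin{equation*}
\E(T)\le C2^{\delta k_{0}}\nm{z(t_{0})}_{\dot H^{1/2}}^{2}+2^{\delta N}A^{2}\big(CK^{-1}+C_{K}\varepsilon\big)+CK^{-1}\E(T).
\end{equation*}
Since $2^{\delta N}h_{N}(z(T))^{2}\le\E(T)<\infty$, we obtain \eqref{gain} by taking first $K$ large and then $\varepsilon$ small.
\end{proof}

\section{Blow-up criterion}

The next statement is a variant of the criterion in $B^{-1}_{\infty,\infty}$ from \cite{CS}.

\begin{proposition}\label{p4}
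There is $A_{\ast}=A_{\ast}(\nu,\eta)\in(0,1]$ such that, if $T^{\ast}<\infty$, then
\begin{equation*}
A_{\infty}\triangleq\inf_{t_{1}<T^{\ast},\ l_{1}\in\Z}\ \sup_{t_{1}\le t<T^{\ast},\ l\ge l_{1}}h_{l}^{\ast}(z(t))\ge A_{\ast}.
\end{equation*}
\end{proposition}

\begin{proof}
Suppose that $h_{l}^{\ast}(z(t))\le A_{\ast}$ for $t\ge t_{1}>0$ and $l\ge l_{1}$. The usual $\dot H^{1}$-estimate is
\begin{equation*}
\frac12\frac d{dt}\nm{\nabla z}_{L^{2}}^{2}+\min\{\nu,\eta\}\nm{\nabla^{2}z}_{L^{2}}^{2}\le C\nm{\nabla z}_{L^{3}}^{3}.
\end{equation*}
We split $z=S_{l_{1}}z+Q_{l_{1}}^{2}z$. By \eqref{basic}, $\nm{\nabla Q_{l_{1}}^{2}z}_{\dot B^{-2}_{\infty,\infty}}\le CA_{\ast}$. Bernstein's inequality and the refined Sobolev inequality $\nm v_{L^{3}}^{3}\le C\nm v_{\dot B^{-2}_{\infty,\infty}}\nm{\nabla v}_{L^{2}}^{2}$ (Theorem 2.42 of \cite{BCD}) then yield, with an absolute constant,
\begin{equation*}
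\nm{\nabla z}_{L^{3}}^{3}\le C2^{\frac92l_{1}}\nm{z(0)}_{L^{2}}^{3}+CA_{\ast}\nm{\nabla^{2}z}_{L^{2}}^{2}.
\end{equation*}
If $A_{\ast}$ is small, it follows that $\nm{z}_{H^{1}}$ stays bounded as $t\to T^{\ast}$, a contradiction.
\end{proof}

\section{Proofs of the main results}

\subsection{Proof of Theorem \ref{t2}}
Take $\varepsilon$ from Proposition \ref{p3}, and suppose that $T^{\ast}<\infty$ and that \eqref{dec} holds. Increasing $t_{0}$, we may assume that $t_{0}>0$ and that \eqref{small} holds for all $T<T^{\ast}$.

We first show that $Y(t)\triangleq\sup_{l}h_{l}^{\ast}(z(t))$ is bounded. By \eqref{basic}, $\sup_{l}h^{\ast}_{l}$ is a continuous seminorm on $\dot H^{1/2}$, so $Y$ is continuous. Choose $A_{0}\ge A_{\ast}$ with
\begin{equation*}
Y(t_{0})\le A_{0}/2,\qquad C_{1}\nm{z(t_{0})}_{\dot H^{1/2}}^{2}\le A_{0}^{2}/8 .
\end{equation*}
If $Y\le A_{0}$ on $[t_{0},T]$, then Proposition \ref{p3} applies with $A=A_{0}$ and every $N$, and gives $Y(T)\le A_{0}/2$. By continuity, $Y\le A_{0}$ on $[t_{0},T^{\ast})$.

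Together with Proposition \ref{p4}, this shows that $A_{\ast}\le A_{\infty}\le A_{0}$. Let $A\triangleq2A_{\infty}$. There are $t_{1}\in(t_{0},T^{\ast})$ and $l_{1}$ such that $h_{l}^{\ast}(z(t))\le A$ for $t\ge t_{1}$ and $l\ge l_{1}$. Pick $l_{2}\ge l_{1}$ with $2^{\gamma(l_{2}-l_{1})}A\ge A_{0}$, and increase $t_{1}$ so that $KA(T^{\ast}-t_{1})\le4^{-l_{2}}$.

We apply Proposition \ref{p3} on $[t_{1},T]$, with $\frac12(t_{1}+T^{\ast})\le T<T^{\ast}$ and $N\ge l_{2}$. Then $k_{0}\ge l_{2}$, so \eqref{boot} holds. Moreover, $k_{0}$ is bounded above independently of $T$ and $N$. Letting $N\to\infty$ in \eqref{gain}, we obtain $A_{\infty}^{2}\le A^{2}/8=A_{\infty}^{2}/2$, which is impossible. \qed

\subsection{Proofs of Corollary \ref{c1} and Theorem \ref{t1}}
We claim that a divergence-free field $v$ satisfying (a), (b) or (c) has a decomposition $\partial_{3}v=\dv(F_{0}+F_{1})+F_{2}$ as in Theorem \ref{t2}, for every sufficiently large $p$ and with $F_{0}$ as small as we wish. The corollary then follows by applying the claim to $u$ and $b$ with the same $p$. We denote the exponents in (a)--(c) by $p_{0},r_{0}$.

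In case (a), $\partial_{3}v=\dv F$ with $F\in L^{r_{0}}_{t}L^{p_{0}}_{x}$. Indeed,
\begin{equation}\label{riesz}
\partial_{3}v=-\sum_{a}\partial_{a}R_{a}R_{3}v,\qquad\partial_{3}v^{3}=-\partial_{1}v^{1}-\partial_{2}v^{2}.
\end{equation}
Let $\kappa(t)\triangleq L\nm{F(t)}_{L^{p_{0}}}^{r_{0}/2}$ with $L$ large, $F_{0}\triangleq F1_{\{\lvert F\rvert>\kappa\}}$ and $F_{1}\triangleq F-F_{0}$. For $p\ge p_{0}$,
\begin{equation*}
\nm{F_{0}}_{L^{3}}^{3}\le L^{3-p_{0}},\qquad\nm{F_{1}}_{L^{p}}^{r}\le\kappa^{2}\in L^{1}_{t}.
\end{equation*}

In case (b), $\partial_{3}v\in L^{r_{0}}_{t}L^{p_{0}}_{x}$. Indeed, with $\Omega\triangleq\nabla\times v$ we have $\partial_{3}v=(-\Delta)^{-1}\nabla\times\partial_{3}\Omega$ and $\partial_{3}\Omega^{3}=-\partial_{1}\Omega^{1}-\partial_{2}\Omega^{2}$. Given any $V\in L^{r_{0}}_{t}L^{p_{0}}_{x}$, let $\kappa(t)\triangleq L\nm{V(t)}_{L^{p_{0}}}^{r_{0}}$, $F_{2}\triangleq V1_{\{\lvert V\rvert\le\kappa\}}$ and $F_{0}\triangleq\nabla\Delta^{-1}(V-F_{2})$. For $p\ge p_{0}$,
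\begin{equation*}
\nm{F_{0}}_{L^{3}}^{3/2}\lesssim\nm{V-F_{2}}_{L^{3/2}}^{3/2}\le L^{\frac32-p_{0}},\qquad\nm{F_{2}}_{L^{p}}^{\tilde r}\le\kappa\in L^{1}_{t}.
\end{equation*}

In case (c), we split $\partial_{3}v$ at the frequency $\kappa(t)\triangleq\nm{\partial_{3}v(t)}_{\dot B^{s}_{p_{0},\infty}}^{r_{0}/2}\in L^{2}_{t}$. Since $-1<s<0$, the high part is $\dv F$ with $\nm F_{L^{p_{0}}}\lesssim_{s}\kappa^{1-3/p_{0}}$, and the low part $V$ satisfies $\nm V_{L^{p_{0}}}\lesssim_{s}\kappa^{2-3/p_{0}}$. The two preceding cases apply to $F$ and $V$. This proves the claim and Corollary \ref{c1}, which contains \eqref{main}.

The last assertion of Theorem \ref{t1} follows from \eqref{riesz}, the boundedness of $R_{a}$ on $L^{3}$, and Theorem \ref{t2} with $p=6$ and $F_{1}=F_{2}=0$. \qed

\section{Appendix: proof of Lemma \ref{l1}}

Let $\vartheta\in C_{c}^{\infty}(\R)$ satisfy $0\le\vartheta\le1$ and $\vartheta=1$ on $[-1,1]$. Let $\rho=\rho(x_{h})$ be smooth, with $\rho\ge\max\{1,\lvert x_{h}\rvert\}$ and $\rho=\lvert x_{h}\rvert$ for $\lvert x_{h}\rvert\ge2$. We set
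\begin{gather*}
\zeta\triangleq\vartheta(x_{3}/\rho),\qquad w^{c}\triangleq\zeta^{4}/\rho,\qquad e\triangleq x_{3}\br x^{-5},\\
w\triangleq w^{c}-c_{0}\partial_{3}e,\qquad G^{w}\triangleq\Big(-\frac{x_{3}\partial_{1}\rho}{\rho},-\frac{x_{3}\partial_{2}\rho}{\rho},1\Big)w^{c}-c_{0}\nabla e,
\end{gather*}
with $c_{0}>0$ small. We first verify \eqref{w1}--\eqref{w4} for $w$.

Differentiation shows that $\nabla w=\partial_{3}G^{w}$. Outside a ball, $w^{c}$ agrees with a function homogeneous of degree $-1$, and $\int w^{c}dx_{3}$ does not depend on $x_{h}$. Hence $w^{c}-2w^{c}(2\cdot)=\partial_{3}H^{c}$ with $H^{c}\in C_{c}^{\infty}$. The function $H^{w}\triangleq H^{c}-c_{0}e+c_{0}e(2\cdot)$ then has the properties required in \eqref{w1} and \eqref{w3}.

On the support of $\zeta$, $\rho$ is comparable to $\br x$. If $\lvert x_{3}\rvert\le\rho$, then $w^{c}=1/\rho$. If $\lvert x_{3}\rvert\ge\rho$, then
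\begin{equation*}
-\partial_{3}e=(4x_{3}^{2}-1-\lvert x_{h}\rvert^{2})\br x^{-7}\ge\tfrac23\br x^{-5}.
\end{equation*}
So for small $c_{0}$, $w$ is comparable to $w^{c}+\br x^{-5}$, and therefore to $\br x^{-5}\omega^{4}$, where $\omega\triangleq1+\br x\zeta$. Since $\omega$ is Lipschitz and $1\le\omega\lesssim\br x$, the first two parts of \eqref{w2} follow. The third holds because $w^{c}=2w^{c}(2\cdot)$ outside a ball. By Leibniz's rule,
\begin{equation*}
\lvert\partial^{\alpha}w\rvert+\lvert\partial^{\alpha}G^{w}\rvert\lesssim_{\alpha}\br x^{-5}\omega^{(4-\lvert\alpha\rvert)_{+}},
\end{equation*}
and this gives \eqref{w3}.

Let $l\le0$ and $w_{l}\triangleq2^{l}w(2^{l}\cdot)$. For $\lvert x\rvert\ge C2^{-l}$ we have $2^{l}w^{c}(2^{l}x)=w^{c}(x)$, while for $\lvert x\rvert\le C2^{-l}$ the weight $w_{l}$ is comparable to $2^{l}$. Thus
\begin{equation*}
w_{l}\lesssim w^{c}+2^{l}\br{2^{l}x}^{-5}\lesssim2^{-4l}w,\qquad w\lesssim w_{l}+\lvert x\rvert^{-1}1_{\{\lvert x\rvert\le C2^{-l}\}}.
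\end{equation*}
By \eqref{w2}, $\lvert\psi_{l}\rvert\ast w_{l}\lesssim w_{l}$. The convolution of $\lvert\psi_{l}\rvert$ with the last term above is $\lesssim2^{l}\br{2^{l}x}^{-5}\lesssim w_{l}$. This proves \eqref{w4}.

Now set $W\triangleq w(\cdot/L)$, $G\triangleq LG^{w}(\cdot/L)$ and $H\triangleq LH^{w}(\cdot/L)$ with $L\ge1$. Properties \eqref{w1}--\eqref{w4} persist for each fixed $L$. Moreover, $W(x+y)\le C\br y^{9}W(x)$ and $\lvert\Delta W\rvert\le CL^{-2}W$ with $C$ independent of $L$. If $\hat f$ is supported in $\{\lvert\xi\rvert\ge\frac12\}$, then $f$ is the convolution of $\nabla f$ with the kernel of $-i\xi\lvert\xi\rvert^{-2}\chi(2\xi)$, which is integrable against $\br y^{9}$. Hence $\int\lvert f\rvert^{2}W\le C\int\lvert\nabla f\rvert^{2}W$ uniformly in $L$, and
\begin{equation*}
-\int f\,\Delta f\,W=\int\lvert\nabla f\rvert^{2}W-\frac12\int\lvert f\rvert^{2}\Delta W\ge(1-CL^{-2})\int\lvert\nabla f\rvert^{2}W .
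\end{equation*}
Taking $L$ to be a large absolute constant gives \eqref{w5}. \qed

\end{document}
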